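\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\ot{\otimes}
\newcommand\YD{{}^H_H\mathcal{YD}}

\begin{document}

\title[Normal Hopf subalgebras in deformations of Hopf algebras]{Normal Hopf subalgebras in cocycle deformations of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

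\begin{abstract}
Galindo and Natale determined which Hopf subalgebras of the algebra of functions on a finite group stay normal under a cocycle deformation. We extend their criterion to every Hopf subalgebra of every finite dimensional Hopf algebra, over any field. For group-theoretical Hopf algebras we describe all normal Hopf subalgebras in terms of subgroups and cochains. We also prove that every finite dimensional Hopf algebra over an algebraically closed field is a retract of a simple one. In particular there are simple semisimple Hopf algebras that are not group-theoretical, which answers questions of Andruskiewitsch and M\"uller.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $H$ be a finite dimensional Hopf algebra over a field $k$. A twist $J\in H\ot H$ defines a Hopf algebra $H^J$ with the same multiplication and with comultiplication $\Delta^J=J\Delta(\cdot)J^{-1}$. The duals of the $H^J$ are the cocycle deformations of $H^*$ in the sense of Doi \cite{Doi}. Twisting does not change the Hopf ideals. So a surjective Hopf algebra map $\pi:H\to Q$ gives a Hopf subalgebra in each cocycle deformation of $H^*$.

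We call $\pi$ \emph{normal} if $Q^*$ is a normal Hopf subalgebra of $H^*$. In that case $H^{\co\pi}$ is a normal Hopf subalgebra of $H$, the \emph{kernel} of $\pi$. A Hopf algebra $H\neq k$ is \emph{simple} if $k$ and $H$ are its only normal Hopf subalgebras.

\medbreak
Normality is not preserved by twisting: Galindo and Natale found non-simple groups whose group algebras have simple twists \cite{GN1}. In \cite{GN2} they settled the question of normality for $H=kG$, with $k$ algebraically closed of characteristic zero. There $J$ is given by a subgroup $S\subseteq G$ and a non-degenerate $2$-cocycle $\alpha$ on $S$ \cite{Mv,Da}. For $F\trianglelefteq G$, an element $s\in S$ is \emph{$(\alpha,F)$-regular} if $\alpha(s,t)=\alpha(t,s)$ for all $t\in C_S(s)\cap F$. Their main theorem says that $kG\to k(G/F)$ is normal for $(kG)^J$ exactly when $F$ centralizes all the $(\alpha,F)$-regular elements.

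Our first result removes the hypotheses on $H$, $\pi$ and $k$. Write $\cS$ for the antipode, omit summation signs, and put
\begin{equation}\label{theta}
\begin{gathered}
U=J^1\cS(J^2),\qquad J_3=(J\ot1)(\Delta\ot\id)(J)=X\ot Y\ot Z,\\
\Theta=\Theta^1\ot\Theta^2=\cS(X)U^{-1}Z\ot Y .
\end{gathered}
\end{equation}
We say that the elements $\Theta^1f(\pi(\Theta^2))$, $f\in Q^*$, are \emph{$(J,\pi)$-regular}.

\begin{thm}\label{main}
Let $H$ be a finite dimensional Hopf algebra over any field, $J$ a twist, and $\pi:H\to Q$ a surjective Hopf algebra map.
\begin{enumerate}
\item[(a)] $\pi$ is normal for $H^J$ if and only if, for all $b\in H^{\co\pi}$,
$$\cS(b_1)\Theta^1b_3\ot\pi(\Theta^2b_2)=\eps(b)\,\Theta^1\ot\pi(\Theta^2).$$
\item[(b)] Suppose $\pi$ is normal for $H$, with kernel $K$. Then $\pi$ is normal for $H^J$ if and only if $K$ commutes with every $(J,\pi)$-regular element.
\end{enumerate}
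\end{thm}

Part (a) is a computable form of Schauenburg's criterion by the Miyashita--Ulbrich action \cite{Sch}, which is also the starting point of \cite{GN2}. Our proof is direct, and it has a version in infinite dimension (Proposition \ref{infinite}). For twists lifted from group-like elements it gives the following statement. The case $H=kG$ is the main theorem of \cite{GN2}.

\begin{cor}\label{grouplike}
Let $k$ be algebraically closed, let $S$ be a group of group-like elements of $H$ with $|S|\ne0$ in $k$, and let $J\in kS\ot kS$ be the twist given by a non-degenerate $2$-cocycle $\alpha$ on $S$. Put
$$e_s=\frac1{|C_S(s)|}\sum_{t\in C_S(s)}\frac{\alpha(s,t)}{\alpha(t,s)}\,t,\qquad s\in S.$$
Then $\pi$ is normal for $H^J$ if and only if
$$\cS(b_1)sb_3\ot\pi(e_sb_2)=\eps(b)\,s\ot\pi(e_s)\qquad(s\in S,\ b\in H^{\co\pi}).$$
If $\pi$ is normal for $H$ with kernel $K$, this holds if and only if $K$ commutes with every $(\alpha,S\cap K)$-regular element of $S$.
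\end{cor}

Our second result gives an answer purely in terms of groups for all \emph{group-theoretical} Hopf algebras, over an algebraically closed field of characteristic zero. This class contains the group algebras and the abelian extensions \cite{Na}, and it is closed under twists and under cocycle deformations.

By Ostrik's theorem \cite{Os}, such a Hopf algebra has a \emph{datum} $(G,\omega,P,\psi,T,\tau)$. Here $\omega$ is a $3$-cocycle on a finite group $G=PT$, the $2$-cochains $\psi$ and $\tau$ trivialize $\omega$ on the subgroups $P$ and $T$, and $\psi/\tau$ is non-degenerate on $P\cap T$. Twists change $(T,\tau)$ and cocycle deformations change $(P,\psi)$.

A \emph{$P$-triple} $(M,N,\eta)$ consists of subgroups $N\subseteq P\subseteq M$ of $G$ with $N\trianglelefteq M$, and a function $\eta:M\times N\to k^\times$ that satisfies the three identities of Definition \ref{triple}. We define $T$-triples in the same way, using $\tau$. For a $P$-triple, let
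$$N^\perp=\Big\{b\in C_{M\cap T}(N):\ \eta(b,a)=\frac{\tau(b,a)}{\tau(a,b)}\ \text{ for all }a\in N\cap T\Big\}.$$

\begin{thm}\label{gt}
Let $H$ be group-theoretical, with datum $(G,\omega,P,\psi,T,\tau)$.
\begin{enumerate}
\item[(a)] The quotient Hopf algebras of $H$ are in bijection with the $P$-triples, and its Hopf subalgebras with the $T$-triples. In both cases $(M,N,\eta)$ gives a Hopf algebra of dimension $[M:N]$.
\item[(b)] The quotient given by $(M,N,\eta)$ is normal if and only if
\begin{enumerate}
\item[(i)] $|N^\perp|=[M\cap T:N\cap T]$, and
\item[(ii)] there is a $T$-triple of the form $(NT,N^\perp,\eta')$ such that $\eta'(a,b)\eta(b,a)=1$ for all $a\in N$, $b\in N^\perp$.
\end{enumerate}
The triple in \textup{(ii)} is then unique, and it gives the kernel.
\end{enumerate}
\end{thm}

Part (a) is essentially known. It follows from \cite[Theorem 4.10]{DMNO} and the classification of \'etale algebras by Davydov and Simmons \cite{DS}; inclusions between these algebras are studied in \cite{GSW}. The new statement is (b). Besides \cite{GN2}, the closest earlier results concern Drinfeld doubles \cite{NNW,Bu}.

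\medbreak
The criterion of \cite{GN2} was used there to construct simple Hopf algebras. Andruskiewitsch and M\"uller observed in \cite{AM} that all the simple semisimple Hopf algebras known to them were twists of group algebras or their duals. They asked whether every simple semisimple Hopf algebra arises from a group algebra by repeated twisting and dualizing, or is at least Morita equivalent to a group algebra. We show that, on the contrary, every finite dimensional Hopf algebra occurs inside a simple one.

\begin{thm}\label{retract}
Let $H$ be a finite dimensional Hopf algebra over an algebraically closed field $k$. There are a finite dimensional simple Hopf algebra $\widetilde H$ and Hopf algebra maps $H\to\widetilde H\to H$ whose composition is the identity. If $k$ has characteristic zero and $H$ is semisimple, then $\widetilde H$ can be chosen semisimple.
\end{thm}

This answers Questions 2, 6 and 7 of \cite{AM} in the negative; see Corollary \ref{questions}.

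\medbreak
Section \ref{prels} collects facts on normal quotients and twists. Section \ref{general} proves Theorem \ref{main} and Corollary \ref{grouplike}. Section \ref{groups} proves Theorem \ref{gt} and gives examples. Section \ref{simple} constructs the simple Hopf algebras of Theorem \ref{retract}.

\section{Preliminaries on normal quotients and twists}\label{prels}

Hopf algebras are finite dimensional, except in Subsection \ref{inf}.

\subsection{Normal quotients}\label{normal}
For a Hopf algebra map $\pi:H\to Q$, let
$$H^{\co\pi}=\{x:x_1\ot\pi(x_2)=x\ot1\},\qquad {}^{\co\pi}H=\{x:\pi(x_1)\ot x_2=1\ot x\}.$$
We use two standard facts \cite{Ta,Sk,AD}.
\begin{enumerate}
\item[(N1)] The rule $\pi\mapsto B=H^{\co\pi}$ is a bijection from the quotient Hopf algebras of $H$ to the left coideal subalgebras stable under the left adjoint action. One has $\ker\pi=HB^+=B^+H$ and $\dim H=\dim B\dim Q$. The mirror statement holds for ${}^{\co\pi}H$.
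\item[(N2)] A surjection $\pi$ is normal if and only if $H^{\co\pi}={}^{\co\pi}H$. Every normal Hopf subalgebra is the kernel of a unique normal quotient.
\end{enumerate}
If a normal quotient of $H$ factors through a quotient $\overline H$, it is a normal quotient of $\overline H$. This is clear on duals.

\subsection{Twists}
A \emph{twist} is an invertible $J\in H\ot H$ with $(\eps\ot\id)J=(\id\ot\eps)J=1$ and
$$(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).$$
In the notation \eqref{theta}, $U$ is invertible, the antipode of $H^J$ is $\cS^J=U\cS(\cdot)U^{-1}$, and the iterated comultiplication of $H^J$ is $J_3\Delta^{(2)}(\cdot)J_3^{-1}$ \cite[Theorem 2.3.4]{Mj}. Twists lifted from two commuting Hopf subalgebras have a product that is again a twist.

The space $H$ is a right $H$-module coalgebra with coproduct $h\mapsto J\Delta(h)$. Its dual $A$ is the Galois object of $J$, with the action $(h\rhd a)(x)=a(xh)$. For $H=kS$, we say that $J$ is \emph{given by} a non-degenerate cocycle $\alpha$ if $A$ is isomorphic, as an $S$-algebra, to the twisted group algebra $k_\alpha S$ with $s\rhd a=x_sax_s^{-1}$. Non-degeneracy means that $k_\alpha S$ is a matrix algebra. It is then the regular representation of $S$ \cite{Mv,Da}.

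\subsection{Twists from the Drinfeld double}\label{double}
The double $D=D(H)$ is generated by its Hopf subalgebras $H^{*\mathrm{cop}}$ and $H$. For dual bases, the element $R=\sum_ie^i\ot e_i\in H^{*\mathrm{cop}}\ot H$ is invertible and satisfies
\begin{equation}\label{R}
(\Delta\ot\id)R=R_{23}R_{13},\quad(\id\ot\Delta)R=R_{12}R_{13},\quad R\Delta^{\mathrm{op}}(\cdot)R^{-1}=\Delta.
\end{equation}
It is the flip of the $R$-matrix in \cite[Chapter IX]{Ka}. If $\phi_1:H^{*\mathrm{cop}}\to W$ and $\phi_2:H\to W$ are Hopf algebra maps with commuting images, then $(\phi_1\ot\phi_2)R$ is a twist for $W$. Indeed, the images of $R_{12}$ and $R_{23}$ commute.

\begin{lem}\label{leg}
Let $\iota,\iota':D\to W$ be injective Hopf algebra maps with $\iota(D)\cap\iota'(D)=k$, and let $\phi:H\to Q$ be an algebra map. If $(\iota\ot\phi)R=(\iota'\ot\phi)R$, then $\phi=\eps(\cdot)1$. The same holds with the two legs of $R$ exchanged.
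\end{lem}

\begin{proof}
The common value lies in $1\ot Q$. Applying $\eps\ot\id$ shows that it is $1\ot1=\sum_i\iota(e^i)\ot\eps(e_i)1$. The $\iota(e^i)$ are linearly independent, so $\phi(e_i)=\eps(e_i)1$. The other case is symmetric.
\end{proof}

\section{Normal Hopf subalgebras in arbitrary deformations}\label{general}

The algebra $H^{\ot3}$ acts on $H\ot H$ on the right by
$$(x\ot y)\bullet(a\ot b\ot c)=\cS(a)xc\ot yb .$$
For $h\in H$ we abbreviate $w\bullet\Delta^{(2)}(h)$ to $w\bullet h$. Then $\Theta=(U^{-1}\ot1)\bullet J_3$, and the map
$$\delta:H\to H\ot H,\qquad\delta(h)=\Theta\bullet h,$$
is right $H$-linear.

\begin{proof}[Proof of Theorem \ref{main}]
Let $I=\ker\pi$ and $B=H^{\co\pi}$. Write $\Delta^J(h)=h_{(1)}\ot h_{(2)}$. The right adjoint action of $(H^J)^*$ on itself is the transpose of
\begin{align*}
\gamma(h)&=\cS^J(h_{(1)})h_{(3)}\ot h_{(2)}\\
&=(U\ot1)\big((U^{-1}\ot1)\bullet J_3\Delta^{(2)}(h)J_3^{-1}\big)=(U\ot1)\big(\delta(h)\bullet J_3^{-1}\big).
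\end{align*}
So $\pi$ is normal for $H^J$ if and only if $\gamma(I)\subseteq H\ot I$. The operator $w\mapsto(U\ot1)(w\bullet J_3^{-1})$ is invertible, and both it and its inverse preserve $H\ot I$. Hence normality is equivalent to
\begin{equation}\label{delta}
\delta(I)\subseteq H\ot I .
\end{equation}
Now $I=B^+H$, the map $\delta$ is $H$-linear, and $H\ot I$ is a submodule. Thus \eqref{delta} is equivalent to $\delta(B^+)\subseteq H\ot I$, which is the condition in (a).

In case (b), $B=K$ is a Hopf subalgebra on which $\pi$ is trivial. The condition becomes $\cS(b_1)rb_2=\eps(b)r$ for all $b\in K$ and all regular $r$. This says that $K$ commutes with these elements.
\end{proof}

\subsection{Twists lifted from a group}
Assume the hypotheses of Corollary \ref{grouplike}. Let $(c_s)_{s\in S}$ be the basis of $kS$ dual to the basis $(x_s)$ of $A=k_\alpha S$.

\begin{lem}\label{cs}
We have $\delta(c_s)=s\ot c_s$. Moreover, $c_s$ and $e_s$ are left multiples of each other in $kS$.
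\end{lem}

\begin{proof}
For $h\in kS$ write $J\Delta(h)=h_{[1]}\ot h_{[2]}$. Then
$$\delta(h)=\cS(h_{[1]})U^{-1}h_{[3]}\ot h_{[2]},\qquad h_{[1]}\cS(h_{[2]})=\eps(h)U.$$
For $a\in A$ define $a_{-1}\ot a_0\in kS\ot A$ by $a_{-1}a_0(h)=(\id\ot a)\delta(h)$. For $b\in A$ we get
$$\big((a_{-1}\rhd b)a_0\big)(h)=b\big(h_{[1]}\cS(h_{[2]})U^{-1}h_{[4]}\big)\,a(h_{[3]})=(ab)(h).$$
Since $A$ is a matrix algebra, the map $kS\ot A\to\End A$ that sends $s\ot a$ to $b\mapsto x_sbx_s^{-1}a$ is bijective. So the identity $ab=(a_{-1}\rhd b)a_0$ determines $a_{-1}\ot a_0$. For $a=x_s$ it is satisfied by $s\ot x_s$. Transposing gives $\delta(c_s)=s\ot c_s$.

For $t\in C_S(s)$ we have $t\rhd x_s=\chi_s(t)x_s$, where $\chi_s(t)=\alpha(t,s)/\alpha(s,t)$. Therefore $c_st=\chi_s(t)c_s$ and $c_s=c_se_s$. For general $t\in S$, the element $c_st$ is a nonzero multiple of $c_{t^{-1}st}$. So $c_skS$ and $e_skS$ both have dimension $[S:C_S(s)]$, and left multiplication by $c_s$ is an isomorphism $e_skS\to c_skS$. By semisimplicity, its inverse extends to an endomorphism of the right module $kS$. Hence $e_s\in kS\,c_s$.
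\end{proof}

\begin{proof}[Proof of Corollary \ref{grouplike}]
We have $B^+\subseteq kS\,B^+\subseteq I$. So \eqref{delta} holds if and only if
$$\delta(c_sb)=\cS(b_1)sb_3\ot c_sb_2\in H\ot I\qquad(s\in S,\ b\in B^+).$$
By Lemma \ref{cs} we may replace $c_s$ by $e_s$ on the right. This proves the first claim.

If $B=K$ is a Hopf subalgebra, the condition says that $K$ commutes with $s$ whenever $\pi(e_s)\ne0$. Distinct group-like elements are linearly independent. Hence $\pi(e_s)\neq0$ if and only if $\chi_s$ is trivial on $C_S(s)\cap K$.
\end{proof}

\subsection{Cocycle deformations in infinite dimension}\label{inf}
Let $H$ be any Hopf algebra and $\sigma$ an invertible normalized $2$-cocycle. The product of $H^\sigma$ is $x\cdot y=\sigma(x_1,y_1)x_2y_2\sigma^{-1}(x_3,y_3)$, and its antipode is $u*\cS*u^{-1}$, where $u(h)=\sigma(h_1,\cS h_2)$ \cite{Doi}. Put
\begin{gather*}
\sigma_3(x,y,z)=\sigma(x_1,y_1)\sigma(x_2y_2,z),\qquad\theta(h,a)=\sigma_3(\cS h_1,a,h_3)u^{-1}(h_2),\\
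a\leftharpoonup h=\theta(h_2,a_1)\,\cS(h_1)a_2h_3 .
\end{gather*}
Here normality refers to the right adjoint action.

\begin{prop}\label{infinite}
A Hopf subalgebra $H'\subseteq H$ is normal in $H^\sigma$ if and only if $H'\leftharpoonup H\subseteq H'$. If $H'={}^{\co p}H$ for a Hopf algebra map $p$, this is equivalent to
$$\theta(h_1,a)p(h_2)=p(h_1)\theta(h_2,a)\qquad(a\in H',\ h\in H).$$
\end{prop}

\begin{proof}
Let $\ad^\sigma$ be the right adjoint action of $H^\sigma$. Expanding the products gives the first identity below, and the second follows from it:
\begin{align*}
\ad^\sigma(h)(a)&=u(h_1)\,(a_1\leftharpoonup h_3)\,\sigma_3^{-1}(\cS h_2,a_2,h_4),\\
a\leftharpoonup h&=u^{-1}(h_2)\,\ad^\sigma(h_3)(a_1)\,\sigma_3(\cS h_1,a_2,h_4).
\end{align*}
As $H'$ is a subcoalgebra, this proves the first claim.

Let $H'={}^{\co p}H$ and $a\in H'$. Then $p(a\leftharpoonup h)=\theta(h_2,a)p(\cS(h_1)h_3)$. So the stated condition is equivalent to $p(a\leftharpoonup h)=\theta(h,a)1=\eps(a\leftharpoonup h)1$. This is necessary for $a\leftharpoonup h\in H'$. It is sufficient because $\Delta(a\leftharpoonup h)=(a_1\leftharpoonup h_2)\ot\cS(h_1)a_2h_3$.
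\end{proof}

For instance, let $F$ be a closed normal subgroup scheme of an affine group scheme $G$. Then $\mathcal O(G/F)$ is normal in $\mathcal O(G)^\sigma$ exactly when the functionals $\theta(-,a)$, $a\in\mathcal O(G/F)$, are invariant under conjugation by $F$.

\section{Normal Hopf subalgebras of group-theoretical Hopf algebras}\label{groups}

\subsection{Centralizing pairs}
Let $H$ be a finite dimensional Hopf algebra. The category $\YD$ of Yetter--Drinfeld modules has braiding $c(v\ot w)=v_{-1}\rhd w\ot v_0$. Two objects \emph{centralize} each other if the double braiding on their tensor product is the identity. We consider two commutative algebras in $\YD$:
\begin{itemize}
\item $L_1=H$, with action $h\rhd x=h_1x\cS(h_2)$ and coaction $\Delta$;
\item $L_2=H^*$, with $(h\rhd f)(x)=f(xh)$ and $f_{-1}f_0(x)=\cS(x_1)x_3f(x_2)$.
\end{itemize}
Subalgebras are always taken in $\YD$. By (N1), the subalgebras of $L_1$ are the $H^{\co\pi}$, for the quotients $\pi:H\to Q$. By the mirror statement for $H^*$, the subalgebras of $L_2$ are the $(H/K^+H)^*$, for the Hopf subalgebras $K\subseteq H$. Their dimensions are $\dim H/\dim Q$ and $\dim H/\dim K$.

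\begin{prop}\label{pairs}
Let $B=H^{\co\pi}$ and $B'=(H/K^+H)^*$. Then $\pi$ is normal with kernel $K$ if and only if $B$ and $B'$ centralize each other and $\dim B\dim B'=\dim H$.
\end{prop}

\begin{proof}
Applying $\eps\ot\id$ to the double braiding of $b\ot f\in B\ot B'$ gives $b\rhd f$. So if $B$ and $B'$ centralize each other, then $B'$ vanishes on $HB^+=\ker\pi$. The condition on dimensions then gives $B'=Q^*$. Thus $Q^*$ is stable under the adjoint action, and $\pi$ is normal. Its kernel is $K$, since $B'$ determines $K$.

Conversely, let $B=K$ and $B'=Q^*$. The dimensions are as required. Since $K$ is a subcoalgebra acting trivially on $Q^*$, we have $c(b\ot f)=f\ot b$. For $x\in H$, the element $x\rhd b$ lies in $K={}^{\co\pi}H$. Hence $1\ot x\rhd b=\pi(x_1\cS(x_3))\ot x_2\rhd b$, and so
$$\pi(x_2)\ot x_1\rhd b=\pi(x_1)\ot x_2\rhd b .$$
Evaluating the second leg of $c(f\ot b)$ at $x$ now gives
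$$f(x_2)\,\cS(x_1)x_3\rhd b=f(x_3)\,\cS(x_1)x_2\rhd b=f(x)b.$$
Therefore $c(f\ot b)=b\ot f$.
\end{proof}

\subsection{The datum of a group-theoretical Hopf algebra}
In the rest of this section $k$ is algebraically closed of characteristic zero, and cochains are normalized. We write ${}^gx=gxg^{-1}$. For a $3$-cocycle $\omega$ on $G$, put
$$\omega(g,h|x)=\frac{\omega(g,{}^hx,h)}{\omega(g,h,x)\,\omega({}^{gh}x,g,h)},\qquad
\omega(g|x,y)=\frac{\omega(g,x,y)\,\omega({}^gx,{}^gy,g)}{\omega({}^gx,g,y)}.$$
We use the model $\cZ(G,\omega)$ of the center of $\vect_G^\omega$ given in \cite{DS}. Its objects are $G$-graded spaces with operators $g\rhd$ that take degree $x$ to degree ${}^gx$. For $v$ of degree $x$ and $w$ of degree $y$, one has
\begin{gather*}
gh\rhd v=\omega(g,h|x)\,g\rhd(h\rhd v),\qquad g\rhd(v\ot w)=\omega(g|x,y)\,(g\rhd v)\ot(g\rhd w),\\
c(v\ot w)=(x\rhd w)\ot v .
\end{gather*}

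Let $P$ be a subgroup and $d\psi=\omega|_P$. Then $k_\psi P$, with $x_ax_b=\psi(a,b)x_{ab}$, is a commutative algebra in $\cZ(P,\omega)$ for the action
$$g\rhd x_a=\eta_\psi(g,a)x_{{}^ga},\qquad\eta_\psi(g,a)=\psi(g,a)/\psi({}^ga,g).$$
An algebra $V$ in $\cZ(P,\omega)$ induces an algebra $\Ind_P^GV$ in $\cZ(G,\omega)$. It is the product of the ideals $g\rhd V$, $g\in G/P$. A $P$-equivariant graded algebra map from an algebra of $\cZ(G,\omega)$ to $V$ lifts uniquely to $\Ind_P^GV$. Put $L(P,\psi)=\Ind_P^Gk_\psi P$. This is the Lagrangian algebra of the $\vect_G^\omega$-module category labelled by $(P,\psi)$, and all Lagrangian algebras arise in this way \cite{DS}.

A semisimple Hopf algebra $H$ is \emph{group-theoretical} if $\Rep H$ is Morita equivalent to a pointed fusion category. There is then a braided equivalence $\YD\simeq\cZ(G,\omega)$ for some $(G,\omega)$ with $|G|=\dim H$. The algebras $L_1$ and $L_2$ are the images of the unit object under the right adjoints of the forgetful functors to modules and to comodules. So they are the Lagrangian algebras of the $\Rep H$-module categories $\Rep H$ and $\vect$ \cite[Section 4.2]{DMNO}. Hence
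\begin{equation}\label{datum}
L_1\simeq L(P,\psi),\qquad L_2\simeq L(T,\tau)
\end{equation}
for some pairs $(P,\psi)$ and $(T,\tau)$. Because $\vect$ has rank one, $G=PT$ and $\psi/\tau$ is non-degenerate on $P\cap T$ \cite{Os}. This is what we mean by a datum of $H$. We fix the isomorphisms \eqref{datum}.

\begin{defn}\label{triple}
A \emph{$P$-triple} $(M,N,\eta)$ consists of subgroups $N\subseteq P\subseteq M$ of $G$, with $N\trianglelefteq M$, and a function $\eta:M\times N\to k^\times$ such that, for $g,h\in M$ and $a,b\in N$,
\begin{align}
\eta(gh,a)&=\omega(g,h|a)\,\eta(g,{}^ha)\,\eta(h,a),\label{t1}\\
\psi(a,b)\,\eta(g,ab)&=\omega(g|a,b)\,\psi({}^ga,{}^gb)\,\eta(g,a)\,\eta(g,b),\label{t2}\\
\eta(g,a)&=\eta_\psi(g,a)\quad\text{if }g\in P.\label{t3}
\end{align}
\end{defn}

Conditions \eqref{t1} and \eqref{t2} say that $g\rhd x_a=\eta(g,a)x_{{}^ga}$ makes $k_\psi N$ an algebra in $\cZ(M,\omega)$. We denote its induced algebra by $B(M,N,\eta)$. It has dimension $[G:M]\,|N|$. The proof of the next lemma follows the method of \cite{DS}.

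\begin{lem}\label{subalg}
The subalgebras of $L(P,\psi)$ are the $B(M,N,\eta)$, one for each $P$-triple.
\end{lem}

\begin{proof}
Let $B\subseteq L=L(P,\psi)$ be a subalgebra. Its component of degree $1$ is a $G$-stable subalgebra of $k^{G/P}$, so it is $k^{G/M}$ for a unique $M\supseteq P$. Let $e$ be the idempotent of the coset $M$. Then $B=\Ind_M^G(eB)$, where $eB\subseteq eL=\Ind_P^Mk_\psi P$ has component $ke$ in degree $1$.

Let $0\ne b\in eB$ be homogeneous. In each ideal $g\rhd k_\psi P$, a product of nonzero homogeneous elements is nonzero. So some power of $b$ is a nonzero multiple of $e$, and $b$ has a nonzero component in each of these ideals of $eL$. Hence the projection $eB\to k_\psi P$ is injective. Its image is a graded subalgebra, so it is $k_\psi N$ for a subgroup $N\subseteq P$. Since $eB$ is stable under $M$, we have $N\trianglelefteq M$, and the action of $M$ gives a function $\eta$ satisfying \eqref{t1} and \eqref{t2}. The projection is $P$-equivariant, which gives \eqref{t3}.

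Conversely, for a $P$-triple the inclusion $k_\psi N\to k_\psi P$ lifts uniquely to an embedding $k_\psi N\to\Ind_P^Mk_\psi P$. Inducing to $G$ embeds $B(M,N,\eta)$ in $L$. By uniqueness of the lift, the two constructions are inverse to each other.
\end{proof}

\begin{lem}\label{central}
Let $(M,N,\eta)$ be a $P$-triple and $(M',N',\eta')$ a $T$-triple, with algebras $B$ and $B'$. They centralize each other if and only if
\begin{equation}\label{cen}
N\subseteq M',\quad N'\subseteq M,\quad ab=ba,\quad\eta'(a,b)\eta(b,a)=1\qquad(a\in N,\ b\in N').
\end{equation}
Also, $\dim B\dim B'=|G|$ if and only if $|N||N'|=|M\cap M'|$.
\end{lem}

\begin{proof}
Since $G=MM'$, the group $G$ is transitive on $G/M\times G/M'$. The double braiding commutes with the action of $G$. So it suffices to test it on the basis elements $x_a\ot y_b$ of $k_\psi N\ot k_\tau N'\subseteq B\ot B'$. It sends $x_a\ot y_b$ to $({}^ab\rhd x_a)\ot(a\rhd y_b)$.

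The second factor is a multiple of $y_b$ exactly when $a\in M'$ and $ab=ba$. In that case the first is a multiple of $x_a$ exactly when $b\in M$, and the product of the two scalars is $\eta(b,a)\eta'(a,b)$. The last claim follows from $|G|=|M||M'|/|M\cap M'|$.
\end{proof}

\begin{lem}\label{bound}
For every $P$-triple, $N^\perp$ is a subgroup and $|N^\perp|\le[M\cap T:N\cap T]$.
\end{lem}

\begin{proof}
Let $S=P\cap T$ and $\alpha=\psi/\tau$. Let $V\subseteq k_\alpha S$ be the span of the $x_a$ with $a\in N\cap T$. Both $\eta$ and $\eta_\tau$ satisfy \eqref{t1}, so
$$b\cdot x_a=\eta(b,a)\eta_\tau(b,a)^{-1}x_{{}^ba}$$
is a linear representation of $M\cap T$ on $V$. The set $N^\perp$ is the intersection of its kernel with $C_G(N)$.

By \eqref{t3}, the subgroup $S$ acts on $V$ by conjugation in $k_\alpha S$. So $V$ is a submodule of the regular representation of $S$, and it is cyclic. It is therefore spanned by one orbit of $M\cap T$. This gives $|N\cap T|=\dim V\le[M\cap T:N^\perp]$.
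\end{proof}

\begin{proof}[Proof of Theorem \ref{gt}]
Part (a) follows from \eqref{datum}, Lemma \ref{subalg} and the description of the subalgebras of $L_1$ and $L_2$.

By Proposition \ref{pairs} and Lemma \ref{central}, the quotient given by $(M,N,\eta)$ is normal with kernel given by $(M',N',\eta')$ if and only if \eqref{cen} holds and $|N||N'|=|M\cap M'|$. Suppose this is so. For $a\in N\cap T$ and $b\in N'$, identity \eqref{t3} for $\eta'$ reads $\eta'(a,b)=\tau(a,b)/\tau(b,a)$. Together with \eqref{cen}, this gives $N'\subseteq N^\perp$. By Lemma \ref{bound},
$$|M\cap M'|=|N||N'|\le|N||N^\perp|\le|N(M\cap T)|\le|M\cap M'| .$$
So equality holds throughout. This gives $N'=N^\perp$, condition (i), and $M\cap M'=N(M\cap T)$. Since $G=MT$ and $T\subseteq M'$, we get $M'=(M\cap M')T=NT$. This proves (ii).

Conversely, assume (i) and (ii), and take $M'=NT$, $N'=N^\perp$. Then \eqref{cen} holds, and $M\cap M'=N(M\cap T)$ has order $|N||N^\perp|$ by (i).

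Finally, $\eta'$ is prescribed on $T\times N^\perp$ by \eqref{t3} and on $N\times N^\perp$ by (ii). It is then determined by \eqref{t1}.
\end{proof}

\begin{exa}
The Hopf algebra $(kG)^J$ has datum $(G,1,G,1,S,\alpha)$. Its $P$-triples are the $(G,F,1)$ with $F\trianglelefteq G$, and
$$F^\perp=\{s\in C_S(F):\alpha(s,t)=\alpha(t,s)\text{ for all }t\in S\cap F\}.$$
Condition (ii) is automatic. Indeed, $S\cap F$ acts trivially on $k_\alpha F^\perp$, so the action of $S$ extends to $FS$ with $F$ acting trivially. Thus the quotient by $F$ is normal if and only if
$$|F^\perp|=[S:S\cap F].$$
This form of the criterion also follows from the count of regular orbits in \cite[Section 4]{GN2}. If every nontrivial normal subgroup of $G\ne1$ has trivial centralizer, then $(kG)^J$ is simple exactly when $S$ lies in no proper normal subgroup. This covers all almost simple groups.
\end{exa}

\begin{exa}
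An abelian extension has a datum with $P\cap T=1$ \cite{Na}. Then $N\cap T=1$, and condition (i) says that $N$ commutes with $M\cap T$. The kernel of a normal quotient $(M,N,\eta)$ has the triple $(NT,M\cap T,\eta')$.
\end{exa}

\section{Simple deformations}\label{simple}

In this section $k$ is algebraically closed. We first embed a given Hopf algebra in a simple one, and then obtain a retraction. Twisting a permutation group along an abelian subgroup, as we do below, is the device used for symmetric groups in \cite{GN1}. We shall need the following consequence of normality.

\begin{lem}\label{test}
Let $\pi:W\to Q$ be a surjective Hopf algebra map that is normal for $W^J$. Let $a\in W^{\co\pi}\cap{}^{\co\pi}W$, the coinvariants being taken in the untwisted Hopf algebra. Then $a\ot1$ commutes with $(\id\ot\pi)J$ if and only if $1\ot a$ commutes with $(\pi\ot\id)J$.
\end{lem}

\begin{proof}
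The two conditions say that $a$ is right coinvariant, respectively left coinvariant, in $W^J$. Apply (N2).
\end{proof}

\subsection{Twisted wreath products}

\begin{prop}\label{embed}
Every finite dimensional Hopf algebra $H\ne k$ is a Hopf subalgebra of a finite dimensional simple Hopf algebra. In characteristic zero, the latter can be chosen semisimple if $H$ is semisimple.
\end{prop}

\begin{proof}
Let $D=D(H)$, let $\Gamma$ be the alternating group on $\{1,\dots,12\}$, and form the wreath product $D^{\ot12}\rtimes k\Gamma$. Let $\iota_x$ be the inclusion of $D$ at position $x$, so that $g\iota_x(d)g^{-1}=\iota_{g(x)}(d)$ for $g\in\Gamma$. We keep this notation in all quotients.

Call a quotient Hopf algebra \emph{separating} if in it every $\iota_x$ is injective and $\iota_x(D)\cap\iota_y(D)=k$ for $x\ne y$. The wreath product itself is separating. Let $W$ be a separating quotient of least dimension. If $H$ is semisimple and $k$ has characteristic zero, then $D$ and $W$ are semisimple.

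If the characteristic is not $2$, put $p=2$, $u=(3\,4)(5\,6)$ and $v=(7\,8)(9\,10)$. Otherwise put $p=3$, $u=(3\,4\,5)$ and $v=(7\,8\,9)$. Fix a primitive $p$-th root of unity $\zeta$, and let $f_i$ be the primitive idempotent of $k\langle v\rangle$ with $vf_i=\zeta^if_i$. Set
$$J_0=(\iota_1\ot\iota_2)R,\qquad J_1=\sum_{i\in\mathbb Z/p}u^i\ot f_i,\qquad J=J_0J_1 .$$
The elements $J_0$ and $J_1$ are twists lifted from commuting Hopf subalgebras, so $J$ is a twist for $W$. The subalgebra $\iota_{11}(D)\iota_{12}(D)$ commutes with both legs of $J$, and so its comultiplication is unchanged. In particular $H$ embeds in $W^J$.

We prove that $W^J$ is simple. Let $\pi:W\to Q$ be a quotient that is normal for $W^J$. As $\Gamma$ is simple, $\pi$ is either trivial or injective on $\Gamma$.

\smallbreak
\emph{Case 1: $\pi(\Gamma)=1$.} The $3$-cycle $t=(1\ 11\ 12)$ is coinvariant on both sides, and $1\ot t$ commutes with $J$. By Lemma \ref{test}, $t\ot1$ commutes with $(\id\ot\pi)J=(\id\ot\pi)J_0$. That is,
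$$(\iota_1\ot\pi\iota_2)R=(\iota_{11}\ot\pi\iota_2)R .$$
By Lemma \ref{leg}, $\pi\iota_2$ is trivial on $H$. The same argument with $t=(2\ 11\ 12)$ shows that $\pi\iota_1$ is trivial on $H^{*\mathrm{cop}}$. Since $\pi\iota_x$ does not depend on $x$, it is trivial on $D$. Hence $Q=k$.

\smallbreak
\emph{Case 2: $\pi$ is injective on $\Gamma$.} We show that $Q$ is separating. Then $\pi$ is bijective, by the choice of $W$. We first prove:
\begin{equation}\label{claim}
\text{every }a\in\iota_7(D)\iota_{11}(D)\cap W^{\co\pi}\text{ commutes with }v .
\end{equation}
On $\iota_{12}(D)\iota_{11}(D)$ the two comultiplications agree, so there the left and right coinvariants coincide. Conjugation by $\Gamma$ preserves both $W^{\co\pi}$ and ${}^{\co\pi}W$. Conjugating by an element that fixes $11$ and takes $7$ to $12$, we see that $a\in{}^{\co\pi}W$.

Now $a\ot1$ commutes with $J$, and $1\ot a$ commutes with $J_0$. By Lemma \ref{test}, $1\ot a$ commutes with $\sum_i\pi(u)^i\ot f_i$. The $\pi(u)^i$ are distinct group-like elements, hence linearly independent. So $a$ commutes with each $f_i$. This proves \eqref{claim}.

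Let $d\in D^{\co\pi\iota_7}$. Applying \eqref{claim} to $\iota_7(d)$ gives $\iota_7(d)=\iota_8(d)$, so $d\in k$. By (N1), $\pi\iota_7$ is injective, and therefore so is every $\pi\iota_x$.

Next, let $C\subseteq D$ be the Hopf subalgebra of all $d$ with $\pi\iota_7(d)\in\pi\iota_1(D)$. Conjugating by an element that fixes $1$ and takes $7$ to $11$ shows that $\pi\iota_7=\pi\iota_{11}$ on $C$. For $d\in C$, the element $a=\iota_7(d_1)\iota_{11}(\cS d_2)$ therefore satisfies
$$(\id\ot\pi)\Delta(a)=\iota_7(d_1)\iota_{11}(\cS d_4)\ot\pi\iota_7(d_2\cS d_3)=a\ot1 .$$
By \eqref{claim}, $\iota_7(d_1)\iota_{11}(\cS d_2)=\iota_8(d_1)\iota_{11}(\cS d_2)$ for all $d\in C$. Convolution with $\iota_{11}$ on the right gives $\iota_7=\iota_8$ on $C$. Hence $C=k$. Since $\Gamma$ is doubly transitive, $Q$ is separating.
\end{proof}

\subsection{Retracts}
Let $H\neq k$ and $D=D(H)$. By Proposition \ref{embed}, there is a simple Hopf algebra $B$ containing
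$$(D^{\ot3}\rtimes k\mathbb S_3)\ot k^{\mathbb S_3}.$$
It is neither commutative nor cocommutative. Let $\iota_1,\iota_2:D\to B$ be the first two inclusions and let $t=(1\,2\,3)\in B$. Then $t$ is a commutator of group-like elements, and conjugation by $t$ takes $\iota_1$ to $\iota_2$. We identify $D$ with $\iota_1(D)$. By Subsection \ref{double},
$$J=R_{23}=\sum_i(1\ot e^i)\ot(e_i\ot1)$$
is a twist for $H\ot B$. Put $E(H)=(H\ot B)^J$.

The projections $p_H=\id\ot\eps$ and $p_B=\eps\ot\id$ send $J$ to $1\ot1$. So they are Hopf algebra maps from $E(H)$ onto $H$ and $B$. As for the twisted square of \cite{RS}, the map $j(h)=h_1\ot h_2$ is a Hopf algebra map $H\to E(H)$. Indeed, by \eqref{R},
$$\Delta^J(j(h))=R_{23}(h_1\ot h_3\ot h_2\ot h_4)R_{23}^{-1}=h_1\ot h_2\ot h_3\ot h_4 .$$
Since $p_Hj=\id$, the Hopf algebra $H$ is a retract of $E(H)$.

\begin{prop}\label{E}
Every normal Hopf subalgebra $K\ne E(H)$ of $E(H)$ has the form $K_0\ot1$, with $K_0$ a central Hopf subalgebra of $H$. Moreover, the only central Hopf subalgebra of $E(H)^*$ is $k$.
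\end{prop}

\begin{proof}
The image $p_B(K)$ is normal in $B$, so it is $k$ or $B$.

Suppose $p_B(K)=k$, and let $x\in K$. Since $(p_H\ot p_B)J=1\ot1$, we have $x=(p_H\ot p_B)\Delta^J(x)=h\ot1$, where $h=p_H(x)$. Next,
$$1\ot h=(p_B\ot p_H)\Delta^J(x)=R(1\ot h)R^{-1}.$$
So $h$ commutes with every $e_i$. Thus $K=K_0\ot1$ with $K_0=p_H(K)$ central.

Suppose $p_B(K)=B$. Let $\pi:H\ot B\to Q$ be the quotient of the untwisted Hopf algebra by the Hopf ideal $E(H)K^+$. The Hopf subalgebra $\overline B=\pi(1\ot B)$ commutes with $\pi(H\ot1)$. Hence, for any $x\in H\ot B$, the adjoint actions of $\pi(x)$ and of $\pi(1\ot p_B(x))$ on $\overline B$ agree. For $x\in K$ we have $\pi(x)=\eps(x)1$. It follows that $\overline B$ acts trivially on itself, so it is commutative.

In particular $a=1\ot t$ satisfies $\pi(a)=1$, and it is coinvariant on both sides. It commutes with the right leg of $J$. By Lemma \ref{test}, $a\ot1$ commutes with $(\id\ot\pi)J$. This means that $(\iota_1\ot\phi)R=(\iota_2\ot\phi)R$, where $\phi(h)=\pi(h\ot1)$. By Lemma \ref{leg}, $\phi$ is trivial. So $\pi$ factors through $p_B$, and $Q$ is a commutative normal quotient of $B$. Since $B$ is simple and not commutative, $Q=k$. Then $K=E(H)$, which was excluded. This proves the first claim.

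A central Hopf subalgebra $C\ne k$ of $E(H)^*$ is normal. So it is dual to a normal quotient of $E(H)$ with kernel $K\ne E(H)$. We have seen that $p_B(K)=k$, so $p_B$ factors through that quotient. Then $B^*\subseteq C$ is commutative, which contradicts the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
We may assume $H\ne k$. Since $H^*$ is a retract of $E(H^*)$, the Hopf algebra $H$ is a retract of $H_1=E(H^*)^*$. By Proposition \ref{E}, the only central Hopf subalgebra of $H_1$ is $k$. By the same proposition, $\widetilde H=E(H_1)$ is simple. It has $H_1$, and hence $H$, as a retract.

In characteristic zero, semisimplicity is preserved by duals, doubles, tensor products, smash products with finite groups, and twists. Together with Proposition \ref{embed}, this gives the last claim.
\end{proof}

\begin{cor}\label{questions}
In characteristic zero there is a simple semisimple Hopf algebra that is not group-theoretical. It is not Morita equivalent to a group algebra, it cannot be obtained from a group algebra by twisting and dualizing, and it is not an iterated extension of group-theoretical Hopf algebras.
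\end{cor}

\begin{proof}
Let $H$ be one of the semisimple Hopf algebras that are not group-theoretical, constructed by Nikshych \cite{Nik}. Then $\Rep H$ is a fusion subcategory of $\Rep\widetilde H$. Fusion subcategories of group-theoretical categories are group-theoretical \cite[Proposition 8.44]{ENO}. So $\widetilde H$ is not group-theoretical.

Group algebras are group-theoretical, and this property depends only on the Morita class, which twisting and duality preserve. The last claim holds because $\widetilde H$ is simple.
\end{proof}

\end{document}
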